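# A short proof of the phase transition in the parabolic Anderson model with partially duplicated potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muirhead, Pymar and Sidorova proved that the parabolic Anderson model on $\mathbb Z$ with a nearly mirror-symmetric Pareto potential concentrates on two mirror sites. They also found a phase transition in the ratio of the two masses. We give a short, self-contained proof of their four theorems. The mass ratio is asymptotically a ratio of two determinants, and an elementary variance bound reduces its logarithm to a sum of independent variables. One argument covers all regimes. It removes the monotonicity hypothesis and also gives a central limit theorem in the supercritical regime.

## 1. Introduction

### The model and the theorem

Fix $\alpha\ge2$ and numbers $q(n)\in[0,1]$. Let $E$ be a random set containing each $n\ge1$ independently with probability $q(n)$, and let $D=\mathbb N_0\setminus E$. Independently of $E$, let $\xi_0(z)$, $z\in\mathbb Z$, be i.i.d. with $\mathbf P(\xi_0(z)>x)=x^{-\alpha}$ for $x\ge1$. The potential is
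$$\xi(z)=\xi_0(|z|)\ \text{ if }|z|\in D,\qquad \xi(z)=\xi_0(z)\ \text{ if }|z|\in E .$$

Let $\Delta f(z)=f(z-1)+f(z+1)-2f(z)$, and let $W$ be the random walk with generator $\Delta$. We write $\mathbb E_x$ for expectation over the walk started at $x$, and $\mathbf P,\mathbf E$ for the law of the potential and its expectation. The solution of $\partial_tu=\Delta u+\xi u$, $u(0,\cdot)=\mathbf 1_0$, is given by the Feynman–Kac formula [3]:
$$u(t,z)=\mathbb E_0\big[e^{I_t};W_t=z\big],\qquad I_t=\int_0^t\xi(W_s)\,ds .$$
The total mass is $U(t)=\sum_zu(t,z)$.

Let $Z_t$ be the maximiser over $D$ of
$$\Psi_t(n)=\xi(n)-\frac nt\log\xi(n).$$
It exists because $\xi(n)/n\to0$ almost surely, so that $\Psi_t(n)\le1<\Psi_t(0)$ for large $n$. Ties have probability zero. Put
$$L_t=\log\frac{u(t,Z_t)}{u(t,-Z_t)},\qquad \eta(x)=\sum_{1\le n\le x}q(n),\qquad \rho=\frac1{\alpha-1},$$
and define
$$\begin{array}{llll}
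\kappa(n)=n^{2/\alpha},&\quad \sigma^2=\dfrac{\alpha}{(\alpha-2)(\alpha-1)^2},&\quad b(x)=\sigma\sqrt{2x}&\quad\text{if }\alpha>2,\\[2mm]
\kappa(n)=n/\log n,&\quad \sigma^2=1,&\quad b(x)=\sqrt{2x\log x}&\quad\text{if }\alpha=2 .
\end{array}$$
For $x<2$ we set $b(x)=b(2)$ instead. Let $(X,Y)$ have density
$$\alpha y^{-\alpha-1}\exp\{-(y-\rho x)^{1-\alpha}\},\qquad 0<\rho x<y .$$
Let $B=X^{1/\alpha}/Y$, and let $\mathcal N$ be an independent standard normal variable.

**Theorem 1.** *Assume that $\eta(n)=o(n)$. As $t\to\infty$, we have $Z_t^{1/\alpha}/\xi(Z_t)\Rightarrow B$, and the following hold.*

- **(a)** *$\big(u(t,Z_t)+u(t,-Z_t)\big)/U(t)\to1$ in probability.*
- **(b)** *If $\eta(n)/\kappa(n)\to0$, then $L_t\to0$ in probability.*
- **(c)** *If $\eta(n)/\kappa(n)\to\infty$, then $|L_t|\to\infty$ in probability.*
- **(d)** *If $\eta(n)/\kappa(n)\to\beta\in(0,\infty)$, then $L_t\Rightarrow\sqrt{2\beta}\,\sigma B\mathcal N$.*
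- **(e)** *In case (c), more precisely, $\xi(Z_t)L_t/b(\eta(Z_t))\Rightarrow\mathcal N$.*

### Previous work

König, Lacoin, Mörters and Sidorova [5] proved one-site localisation for the i.i.d. Pareto potential. Muirhead, Pymar and Sidorova introduced the duplicated model, with constant $q$, in [6]. In [7, Theorems 1.1–1.4] they proved (a)–(d), including the law of $B$, under the stronger hypothesis that $q(n)$ is eventually decreasing and tends to $0$. I know of no other proof.

The paper [7] is 43 pages long and imports several steps from [6]. It expands the solution over geometric paths, counts loops and estimates integrals over simplices. Its critical regime needs a central limit theorem for holding times and an additional point process limit. Its supercritical regime needs a finely tuned set of high non-duplicated sites. Recently, Sidorova [8] used path expansions to obtain sharp asymptotics in the i.i.d. model on $\mathbb Z^d$ for $d<\alpha<2d$, where only shortest paths contribute. For $d=1$, that range excludes the one considered here.

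### What is new

The main contribution is the proof, which needs none of the devices just listed. Part (e) and the weaker hypothesis come at no extra cost.

After a direct computation with the potential in Section 2, there are two steps.

1. The mass ratio is asymptotic to a ratio of two tridiagonal determinants, evaluated at the top eigenvalue of the *symmetrised* potential $\max\{\xi(z),\xi(-z)\}$ (Section 3). The determinants account for all loops on the way to $\pm Z_t$.
2. That eigenvalue does not change when $\xi(n)$ and $\xi(-n)$ are swapped. A variance bound over random swaps then linearises the log-determinants (Section 4).

This proves the linear approximation proposed as a heuristic in [7, Section 1.3]. The regimes are distinguished only at the end of Section 5.

Some ideas are borrowed. Discarding paths according to their number of jumps goes back to [4, 5]. Splitting at the hitting time of a peak and using a principal eigenfunction comes from [2, 5]. A linearised version of $\Psi_t$ appears in [6, 7, 8]. The observation that maximising over $D$ leaves the non-duplicated values i.i.d. is from [7]. We use no result from these papers, only the Feynman–Kac formula and textbook linear algebra and probability.

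## 2. The potential

Suppressing the dependence on $t$, set
$$a=\Big(\frac t{\log t}\Big)^{\rho},\qquad \theta=\frac a{\log t},\qquad r=a^\alpha=t\theta,\qquad c=\frac{\log\theta}t,\qquad \psi(z)=\xi(z)-c|z| .$$
Then $\theta\to\infty$, $\theta=o(a)$ and $\rho_t:=cr/a\to\rho$. Throughout, $t$ is large.

Let $K=\lceil2\alpha\rceil$. For $\delta>0$, call a site $Z\ge0$ with height $h=\xi(Z)$ **$\delta$-good** if

- **(G1)** $cZ\ge\delta a$ and $h\le a/\delta$;
- **(G2)** $\psi(z)\le\psi(Z)-2\delta a$ for all $z\in\mathbb Z\setminus\{\pm Z\}$;
- **(G3)** $\operatorname{dist}(Z,E)>K$.

Taking $z=0$ in (G2) gives $h-cZ=\psi(Z)>2\delta a$. So a $\delta$-good site satisfies
$$h\asymp a,\qquad Z\asymp r,\qquad \frac Zt\log\frac{h+2}\theta=O(\theta\log\log t)=o(a), \tag{1}$$
with constants depending only on $\alpha$ and $\delta$.

Let $A_\delta$ be the event that $Z_t$ is $\delta$-good, and let
$$m=\max\{\xi(z):|z|\in E,\ |z|\le Z_t\},\qquad\max\emptyset=0 .$$

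**Lemma 2.** *We have $(Z_t/r,\xi(Z_t)/a)\Rightarrow(X,Y)$ and $m/a\to0$ in probability. Moreover,*
$$\lim_{\delta\downarrow0}\liminf_{t\to\infty}\mathbf P(A_\delta)=1 .$$

*Proof.* We first prove the lemma with $Z_t$ replaced by the maximiser $Z^*$ of $\psi$ over $\mathbb N_0$.

**The maximum and the gap.** The variables $\psi(n)$, $n\ge0$, are independent. Let $g$ be the difference between the largest and the second largest. For fixed $w>0$ and large $t$,
$$\mathbf P(\psi(n)>wa)=r^{-1}(w+\rho_tn/r)^{-\alpha}.$$
These probabilities are uniformly $O(1/r)$, and their sum tends to $\int_0^\infty(w+\rho x)^{-\alpha}dx=w^{1-\alpha}$. Hence, for fixed $x>0$ and $w>\gamma\ge0$, with $n=\lfloor xr\rfloor$,
$$\begin{aligned}
r\,\frac{\mathbf P(Z^*=n,\ \psi(n)/a\in dw,\ g>\gamma a)}{dw}
&=\alpha(w+\rho_tn/r)^{-\alpha-1}\prod_{k\ge0,\,k\ne n}\mathbf P\big(\psi(k)<(w-\gamma)a\big)\\
&\longrightarrow\ \alpha(w+\rho x)^{-\alpha-1}e^{-(w-\gamma)^{1-\alpha}}.
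\end{aligned}$$
For $\gamma=0$ the limit is a probability density in $(x,w)\in(0,\infty)^2$. Scheffé's lemma and the substitution $y=w+\rho x$ give $(Z^*/r,\xi(Z^*)/a)\Rightarrow(X,Y)$. Fatou's lemma, followed by monotone convergence, gives $\lim_{\gamma\downarrow0}\liminf_t\mathbf P(g>\gamma a)=1$. Therefore
$$\lim_{\delta\downarrow0}\liminf_{t\to\infty}\mathbf P\big(Z^*\text{ satisfies (G1)},\ \psi(Z^*)>3\delta a,\ g>2\delta a\big)=1. \tag{2}$$

**Sites near $E$ are low.** Call $z\in\mathbb Z$ *exposed* if $\operatorname{dist}(|z|,E)\le K$. For each $\varepsilon>0$, with probability tending to one,
$$\xi(z)\le\varepsilon a(1+|z|/r)\quad\text{for all exposed }z. \tag{3}$$
Indeed, each $\xi(z)$ is Pareto given $E$. So, for any $C>0$, the probability that (3) fails is at most
$$\frac2{\varepsilon^\alpha r}\sum_{n\ge0}\frac{\mathbf P(n\text{ is exposed})}{(1+n/r)^\alpha}
\le\frac2{\varepsilon^\alpha}\Big(\frac{(2K+1)\,\eta(Cr+K)}r+\rho C^{1-\alpha}\Big).$$
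Let $t\to\infty$ and then $C\to\infty$.

Since $Z^*/r$ is tight, (3) gives $m/a\to0$ in probability. Now take $\varepsilon=\delta<\rho$. Then (3) gives $\psi(z)\le\delta a$ at all exposed sites, while $\psi(z)=\psi(|z|)$ at all other sites. So (3) and the event in (2) together imply that $Z^*$ is $\delta$-good.

**Identification of $Z^*$.** For $n\ge0$ we have $\Psi_t(n)\le\psi(n)$ if $\xi(n)\ge\theta$, and $\Psi_t(n)\le\theta$ otherwise. If $Z^*$ is $\delta$-good, then $Z^*\in D$, and (1) and (G2) give
$$\Psi_t(Z^*)\ge\psi(Z^*)-o(a),\qquad \Psi_t(n)\le\psi(Z^*)-2\delta a+\theta\quad(n\ne Z^*).$$
So $Z_t=Z^*$ with probability tending to one. ∎

## 3. A ratio of determinants

From now on, $Z=Z_t$ and $h=\xi(Z)$. This section is deterministic. We fix $\delta$ and a potential in $A_\delta$. All $O(\cdot)$ and $o(\cdot)$ terms are uniform over such potentials.

On a finite interval, $\Delta$ denotes the Dirichlet Laplacian: the matrix with $-2$ on the diagonal and $1$ beside it. It satisfies $-4\le\Delta\le0$ as a quadratic form. Potentials act as diagonal matrices. Put
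$$R=Z+\delta a/c,\qquad\Lambda=[-R,R]\cap\mathbb Z,\qquad\bar\xi(z)=\max\{\xi(z),\xi(-z)\}.$$
By (G1), $R\le2Z$. Let $\lambda$ be the largest eigenvalue of $\Delta+\bar\xi$ on $\Lambda$. Then
$$\bar\xi\le h-\delta a\ \text{ on }\Lambda\setminus\{\pm Z\},\qquad h-2\le\lambda\le h. \tag{4}$$
The first bound follows from (G2). The bounds on $\lambda$ follow from the test function $\mathbf 1_Z$ and from $\Delta\le0$.

For $v\in\mathbb R^{Z-1}$, let
$$d(v)=\det(\lambda-\Delta-v)\quad\text{on }\{1,\dots,Z-1\},$$
and write $\xi^\pm=(\xi(\pm j))_{1\le j<Z}$.

**Proposition 3.** *On $A_\delta$,*
$$\frac{u(t,Z)+u(t,-Z)}{U(t)}=1+o(1),\qquad\frac{u(t,Z)}{u(t,-Z)}=(1+o(1))\,\frac{d(\xi^-)}{d(\xi^+)} .$$

*Proof.* **Step 1: mass at either peak stays there and grows at rate $\lambda$.** Let $H=\Delta+\xi$ on $\Lambda$, and let $T_s=e^{s(H-\lambda)}$. The matrix $T_s$ is symmetric with nonnegative entries. It is an $\ell^2$-contraction, because $H\le\Delta+\bar\xi\le\lambda$. We claim that
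$$\sup_{0\le s\le t}\|T_s\mathbf 1_{\pm Z}-\mathbf 1_{\pm Z}\|_1=o(1). \tag{5}$$

Let $\phi$ be the top eigenvector of $\Delta+\bar\xi$, normalised by $\max\phi=1$ and extended by zero outside $\Lambda$. By the Perron–Frobenius theorem it is positive on $\Lambda$ and unique, hence even. For $z\in\Lambda\setminus\{\pm Z\}$, (4) gives
$$\phi(z)=\frac{\phi(z-1)+\phi(z+1)}{\lambda+2-\bar\xi(z)}\le\omega\max\{\phi(z-1),\phi(z+1)\},\qquad\omega:=\frac2{\delta a}.$$
Thus $\phi(\pm Z)=1$ and, by iteration, $\phi(z)\le\omega^{||z|-Z|}$.

The function $\phi_+=\phi\mathbf 1_{\{z>0\}}$ therefore satisfies $\phi_+\ge\mathbf 1_Z$ and $\|\phi_+-\mathbf 1_Z\|_1=o(1)$. Also,
$$(H-\lambda)\phi_+=(\xi-\bar\xi)\phi_++\phi(1)\mathbf 1_0-\phi(0)\mathbf 1_1 .$$
Here $|\xi-\bar\xi|\le h$, and $\xi=\bar\xi$ within distance $K$ of $Z$ by (G3). So the right side has $\ell^2$-norm $O(h\omega^{K+1}+\omega^{Z-1})=O(a^{-K})=O(r^{-2})$. For $s\le t$, since $t\le r$ and $|\Lambda|=O(r)$,
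$$\|T_s\phi_+-\phi_+\|_1\le|\Lambda|^{1/2}\,\Big\|\int_0^sT_{s'}(H-\lambda)\phi_+\,ds'\Big\|_2=O(r^{-1/2}).$$

Hence $\|T_s\phi_+-\mathbf 1_Z\|_1=o(1)$. Since $0\le T_s\mathbf 1_Z\le T_s\phi_+$, the total mass of $T_s\mathbf 1_Z$ off $Z$ is $o(1)$. At $Z$, the two functions differ by at most $\|\phi_+-\mathbf 1_Z\|_2=o(1)$. This proves (5) for $Z$. The proof for $-Z$ is the same.

**Step 2: bad paths.** Let $\tau$ be the hitting time of $\{\pm Z\}$. Let $J$ be the number of jumps up to time $t$, which is Poisson with mean $2t$. Call a path *bad* if $\tau>t$ or $J>R$.

Every site $z$ visited by a bad path up to time $t$ satisfies
$$\xi(z)\le\psi(Z)-\delta a+cJ .$$
For $z\ne\pm Z$, this follows from (G2) and $|z|\le J$. If $z=\pm Z$ is visited, then $J>R$, and $h=\psi(Z)-\delta a+cR$. Since $e^{tc}=\theta$ and $\mathbb E_0\theta^J=e^{2t(\theta-1)}$,
$$U_{\rm bad}:=\mathbb E_0\big[e^{I_t};\text{bad}\big]\le\exp\{t(\psi(Z)-\delta a+2\theta)\}. \tag{6}$$

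**Step 3: reaching the peaks.** For $|x|\le Z$, define
$$f_\pm(x)=\mathbb E_x\big[e^{I_\tau-\lambda\tau};W_\tau=\pm Z\big],\qquad w_\pm=e^{\lambda t}f_\pm(0).$$
By (4), $0\le f_\pm\le1$. Conditioning on the first jump gives
$$(\lambda+2-\xi(x))f_\pm(x)=f_\pm(x-1)+f_\pm(x+1),\qquad|x|<Z, \tag{7}$$
with $f_\pm(\pm Z)=1$ and $f_\pm(\mp Z)=0$. In particular, $f_\pm(0)\ge(h+2)^{-Z}$. By (1), it follows that $w_\pm\ge\exp\{t(\psi(Z)-o(a))\}$. Comparing with (6),
$$U_{\rm bad}=o\big(\min\{w_+,w_-\}\big). \tag{8}$$

Let $\mu_\pm(z)$ be the contribution to $u(t,z)$ of the paths that stay in $\Lambda$ up to time $t$ and have $\tau\le t$, $W_\tau=\pm Z$. By the strong Markov property and the Feynman–Kac formula on $\Lambda$,
$$\mu_\pm(z)=e^{\lambda t}\,\mathbb E_0\big[e^{I_\tau-\lambda\tau}\,T_{t-\tau}(\pm Z,z);\ \tau\le t,\ W_\tau=\pm Z\big].$$
By the Markov property at time $t$, the same expression without the factor $T_{t-\tau}(\pm Z,z)$ equals
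$$w_\pm-\mathbb E_0\big[e^{I_t}f_\pm(W_t);\tau>t\big],$$
which lies between $w_\pm-U_{\rm bad}$ and $w_\pm$. So (5) and (8) give
$$\|\mu_\pm-w_\pm\mathbf 1_{\pm Z}\|_1=o(w_\pm).$$

A path that leaves $\Lambda$ by time $t$ is bad. So is a path that visits both peaks by time $t$, since it makes at least $3Z>R$ jumps. Hence each of the differences
$$u(t,\pm Z)-\mu_\pm(\pm Z),\qquad U(t)-\|\mu_+\|_1-\|\mu_-\|_1$$
lies in $[0,U_{\rm bad}]$. We conclude that
$$u(t,\pm Z)=(1+o(1))w_\pm,\qquad U(t)=(1+o(1))(w_++w_-).$$

**Step 4: Cramer's rule.** Let $M=\lambda-\Delta-\xi$ on $\{|x|<Z\}$. It is positive definite by (4), and (7) reads $Mf_\pm=\mathbf 1_{\pm(Z-1)}$.

Deleting row $Z-1$ and column $0$ of $M$ leaves a block triangular matrix. One diagonal block has determinant $d(\xi^-)$. The other is triangular with $Z-1$ diagonal entries equal to $-1$, so its determinant cancels the cofactor sign. Thus $f_+(0)=d(\xi^-)/\det M$. Likewise $f_-(0)=d(\xi^+)/\det M$. Therefore $w_+/w_-=d(\xi^-)/d(\xi^+)$. ∎

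## 4. Linearisation by random swaps

Put
$$S=\sum_{j=1}^{Z}\big(\xi(j)-\xi(-j)\big),\qquad V=\Big(\sum_{j=1}^{Z}\big(\xi(j)-\xi(-j)\big)^2\Big)^{1/2}.$$
Only the indices $j\in E$ contribute. In particular, $j=Z$ does not.

**Proposition 4.** *As $t\to\infty$,*
$$\frac{L_t-S/h}{1+V/h}\to0\quad\text{in probability.}$$

We use the simplest case of the Efron–Stein inequality [1]. If $F$ is a function of independent fair bits, and flipping bit $j$ changes $F$ by at most $\ell_j$, then
$$\operatorname{Var}F\le\tfrac14\sum_j\ell_j^2. \tag{9}$$
Indeed, revealing the bits one by one gives orthogonal martingale increments bounded by $\ell_j/2$.

*Proof of Proposition 4.* Let $\mathcal F$ be generated by $E$ and the *unordered* pairs $\{\xi(n),\xi(-n)\}$, $n\ge0$. Then $Z,h,m,V,\bar\xi,\lambda$ and $A_\delta$ are $\mathcal F$-measurable. Given $\mathcal F$, the orders of the pairs with $n\in E$ are independent fair bits. So $\xi^+$ is a uniformly random corner of the box
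$$Q=\prod_{j=1}^{Z-1}\big[\min\{\xi(j),\xi(-j)\},\ \bar\xi(j)\big],$$
and $\xi^-$ is the opposite corner. In particular, the two have the same conditional law.

Work on $A_\delta$. For $v\in Q$, define
$$F(v)=h\log d(v)+\sum_jv_j,\qquad G=(\lambda-\Delta-v)^{-1}.$$
By Proposition 3,
$$L_t-\frac Sh=\frac{F(\xi^-)-F(\xi^+)}h+o(1). \tag{10}$$

The matrix $\lambda-\Delta-v$ lies between the diagonal matrices $\lambda-v$ and $\lambda+4-v$. Inversion reverses the order of positive definite matrices, so, using (4),
$$\delta a-2\le\lambda-v_j\le1/G_{jj}\le\lambda+4-v_j .$$
Now $\partial_j\log d(v)=-G_{jj}$ and $h-2\le\lambda\le h$. Therefore, for $j\in E$ with $j<Z$, and all $v\in Q$,
$$|\partial_jF(v)|=G_{jj}\,\big|1/G_{jj}-h\big|\le\frac{m+4}{\delta a-2}=:\varepsilon_t .$$
Swapping the $j$th pair thus changes $F(\xi^\pm)$ by at most $\varepsilon_t|\xi(j)-\xi(-j)|$. Since $F(\xi^+)$ and $F(\xi^-)$ have the same conditional law, (9) gives
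$$\mathbf E\big[(F(\xi^-)-F(\xi^+))^2\,\big|\,\mathcal F\big]\le4\operatorname{Var}\big(F(\xi^+)\,\big|\,\mathcal F\big)\le\varepsilon_t^2V^2 .$$

By Lemma 2, $\varepsilon_t\to0$ in probability. So, for every $\gamma>0$, Chebyshev's inequality gives
$$\mathbf P\big(A_\delta,\ |F(\xi^-)-F(\xi^+)|>\gamma V\big)\le\mathbf E\min\{1,\varepsilon_t^2/\gamma^2\}\to0 .$$
Combine this with (10), and let $\delta\downarrow0$ using Lemma 2. ∎

## 5. Proof of Theorem 1

The convergence $Z^{1/\alpha}/h\Rightarrow B$ follows from Lemma 2, since $r=a^\alpha$. Part (a) follows from Lemma 2 and Proposition 3.

If $\eta$ is bounded, we are in case (b), and $E$ is almost surely finite. Then $S$ and $V$ stay bounded while $h\to\infty$ in probability, so Proposition 4 gives $L_t\to0$. Assume from now on that $\eta(n)\to\infty$.

Let $\zeta_1,\zeta_2,\dots$ be i.i.d. copies of $\xi_0(1)-\xi_0(-1)$. Then
$$\frac1{b(n)}\sum_{i\le n}\zeta_i\Rightarrow\mathcal N,\qquad\text{and}\qquad\frac1{b(n)^2}\sum_{i\le n}\zeta_i^2\ \text{ is tight}. \tag{11}$$
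For $\alpha>2$, this follows from the central limit theorem and Markov's inequality, since $\mathbf E\zeta_1^2=2\sigma^2$.

For $\alpha=2$, we have $\mathbf P(|\zeta_1|>x)=2\,\mathbf E(x+\xi_0(1))^{-2}\sim2x^{-2}$. Replace $\zeta_i$ by $\zeta_i\mathbf 1\{|\zeta_i|\le k_n\}$, where $k_n=\sqrt n(\log n)^{1/4}=o(b(n))$. With probability tending to one, this changes none of the first $n$ terms. The truncated variables are centred and have variance asymptotic to $4\log k_n\sim2\log n$. Lindeberg's theorem and Markov's inequality now give (11).

Let $N(n)=|E\cap[1,n]|$. Since $\sum_{n:\,\eta(n)>0}q(n)/\eta(n)^2<\infty$, Kolmogorov's strong law gives $N(n)/\eta(n)\to1$ almost surely. As $Z\to\infty$ in probability, it follows that $N(Z)\to\infty$ and $b(N(Z))/b(\eta(Z))\to1$ in probability.

Condition on $E$ and $(\xi(n))_{n\in D}$. This determines $Z$, $h$ and $N(Z)$. The differences $\xi(j)-\xi(-j)$, $j\in E$, remain i.i.d. copies of $\zeta_1$. So (11) shows that $V/b(\eta(Z))$ is tight, and that
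$$\Big(\frac S{b(\eta(Z))},\ \frac{Z^{1/\alpha}}h\Big)\Rightarrow(\mathcal N,B),$$
with independent coordinates. Writing $o_{\mathbf P}(1)$ for terms that tend to zero in probability, Proposition 4 becomes
$$L_t=s_t\Big(\frac S{b(\eta(Z))}+o_{\mathbf P}(1)\Big)+o_{\mathbf P}(1),\qquad s_t:=\frac{b(\eta(Z))}h=\frac{b(\eta(Z))}{Z^{1/\alpha}}\cdot\frac{Z^{1/\alpha}}h. \tag{12}$$

Finally, suppose that $\eta(n)/\kappa(n)\to\beta\in[0,\infty]$. Then
$$b(\eta(n))/n^{1/\alpha}\to\sqrt{2\beta}\,\sigma .$$
For $0<\beta<\infty$ this is immediate from the definitions. The endpoint cases follow because $b$ is nondecreasing. Since $0<B<\infty$ almost surely, (12) gives all the remaining claims.

- If $\beta=0$, then $s_t\to0$ in probability. This proves (b).
- If $0<\beta<\infty$, then $L_t\Rightarrow\sqrt{2\beta}\,\sigma B\mathcal N$. This proves (d).
- If $\beta=\infty$, then $s_t\to\infty$ in probability and $L_t/s_t\Rightarrow\mathcal N$. This proves (e), and also (c), because $\mathcal N$ has no atom at $0$. ∎
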